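\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*),leftmargin=5ex}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ored}{\mathbb{O}^{\mathrm{red}}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Arf}{A_{\mathrm{rf}}}
\newcommand{\rep}{\operatorname{Rep}_N(A)}
\newcommand{\orep}{\mathcal{O}(\operatorname{Rep}_N(A))}
\newcommand{\GL}{\operatorname{GL}_N}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
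\newcommand{\Der}{\operatorname{Der}}
\newcommand{\DDer}{\mathbb{D}\mathrm{er}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iDer}{\underline{\operatorname{Der}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hkr}{\operatorname{hkr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\Lp}{L_{\text{\rm di-Pois}}}
\newcommand{\Ls}{L_{\text{\rm di-star}}}

\title{Does double formality need smoothness?}
\author{Claude}
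\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Safonkin proved a double version of M.~Kontsevich's formality theorem for the free algebra $\mathbb{C}\langle x_1,\ldots,x_d\rangle$. We prove it for every finitely generated algebra whose bimodule of double derivations is locally projective, over any field of characteristic zero and at the level of homotopy Gerstenhaber algebras.

This class contains all smooth algebras. It also contains the group algebras of all finitely generated groups, the enveloping algebras of all finite dimensional Lie algebras, Calabi--Yau algebras and commutative domains of dimension at least two, and it is closed under free products. For all these algebras we classify double star-products and quantize every double Poisson bracket. A three-dimensional algebra shows that the theorem does not extend to all finitely generated algebras.
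\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the Kontsevich--Rosenberg principle \cite{KR}, a structure on an associative algebra $A$ counts as geometric when it produces its classical counterpart on every representation scheme $\rep$. For Poisson brackets such a structure was found by M.~Van den Bergh \cite{VdB}, and in 2010 D.~Calaque asked how these double Poisson brackets should be quantized \cite{Cal}.

The answer lives on the double coordinate ring $\OO(A)$, introduced together with its differential operators by V.~Ginzburg and T.~Schedler \cite{GS}. Double Poisson brackets extend to $\OO(A)$; a proof was given by D.~Fern\'andez and E.~Herscovich \cite{FH}, and all Poisson brackets on $\OO(A)$ are described in terms of $A$ in \cite{Saf2}. In \cite{Saf}, N.~Safonkin defined double, or \emph{di-twisted}, star-products, which induce $\GL$-invariant star-products on all $\rep$. He also defined dg Lie algebras $\Lp$ and $\Ls$ of di-twisted poly-vector fields and poly-differential operators. His double formality theorem \cite[Theorem 8.7]{Saf} states that they are $L_\infty$-quasi-isomorphic for $A=\mathbb{C}\langle x_1,\ldots,x_d\rangle$. The proof lifts M.~Kontsevich's formula \cite{Kon} graph by graph, and so it depends on the free generators.

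The commutative theory suggests extending this theorem to smooth algebras, for which the bimodule of one-forms $\Omega^1A$ is projective. We do this, but smoothness turns out to be unnecessary. Only the dual of $\Omega^1A$ matters, that is, the bimodule $\DDer(A)$ of double derivations. It can be projective even when the schemes $\rep$ are very singular.

\subsection{Main results}
We call a finitely generated algebra $A$ \emph{tangentially smooth} if every finite subset of $\DDer(A)$ lies in a projective sub-bimodule. The base field is any field $\kk$ of characteristic zero. We prove three things.

\begin{itemize}[leftmargin=4ex]
\item \emph{Double formality}, Theorem \ref{main}. For every tangentially smooth $A$, the Hochschild--Kostant--Rosenberg map is the first Taylor component of an $L_\infty$-quasi-isomorphism
\[
\Lp(\OO(A))\rightsquigarrow\Ls(\OO(A)).
\]
Moreover, di-twisted poly-differential operators are formal as a homotopy Gerstenhaber algebra. Hence di-twisted star-products are classified by formal di-twisted Poisson brackets, and every double Poisson bracket on $A$ can be quantized.

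\item \emph{Its range}, Section \ref{sec_examples}. Among finitely generated algebras, the following are tangentially smooth: smooth algebras, group algebras, enveloping algebras of finite dimensional Lie algebras, twisted Calabi--Yau algebras of dimension $\geq2$, commutative domains of dimension $\geq 2$, the algebras $B[x,y]$ with $B$ arbitrary, and free products of these.

\item \emph{A counterexample}, Proposition \ref{counter}. The theorem fails for $A=\kk[x,y]/(x,y)^2$.
\end{itemize}

For general $A$, the paper \cite{Saf} mostly works with a quotient $\ored(A)$ of $\OO(A)$; the two agree for free algebras. We prove the theorem for $\ored(A)$ as well, in particular for smooth algebras, group algebras, enveloping algebras and commutative domains as above. For smooth $A$ our quasi-isomorphism commutes with the representation functor up to homotopy. We do not know whether tangential smoothness is necessary for double formality. For instance, we leave open the case of singular curves.

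The proof follows the method of V.~Dolgushev, D.~Tamarkin and B.~Tsygan \cite{DTT} for regular commutative algebras, which builds on \cite{Tam}. The chain of morphisms in Section \ref{sec_formality} is an adaptation of theirs. In our situation the module of vector fields need not be flat (Remark \ref{notflat}), and the tensor product of the ambient category is not exact. The main new step is Proposition \ref{enough}: the derived tensor powers of the module of vector fields nevertheless have no higher homology, and they give all poly-derivations. For group algebras we also use the almost stability theorem of W.~Dicks and M.~Dunwoody \cite{DD}.

\subsection{Outline of the paper}
Section \ref{sec_prelim} collects facts on double derivations and wheelspaces. Section \ref{sec_ring} recalls $\OO(A)$, $\Lp$ and $\Ls$, and determines the structure of $\ored(A)$. We compute poly-derivations in Section \ref{sec_polyder} and the cohomology of poly-differential operators in Section \ref{sec_hkr}. Section \ref{sec_examples} contains the examples. Section \ref{sec_formality} contains the double formality theorem and the counterexample.

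\section{Preliminaries and notation}\label{sec_prelim}

We write $\otimes$ for $\otimes_\kk$ and $S(n)$ for the symmetric group. Differentials have degree $+1$. The letter $A$ always denotes a nonzero finitely generated unital algebra, $A^e=A\otimes A^{\mathrm{op}}$, and $A_\natural=A/[A,A]$. We say that $A$ is \emph{smooth} if $\Omega^1A=\ker(A\otimes A\to A)$ is a projective bimodule.

\subsection{Double derivations}
For bimodules $X$ and $Y$, the space $X\otimes Y$ has the outer bimodule structure $a(x\otimes y)b=ax\otimes yb$ and the inner one $a*(x\otimes y)*b=xb\otimes ay$. Put
\[
\Theta=\DDer(A)=\Der(A,A\otimes A)=\Hom_{A^e}(\Omega^1A,A^e).
\]
Here the derivations refer to the outer structure, and the inner structure makes $\Theta$ a bimodule, or a right $A^e$-module. For every bimodule $N$ there is a natural map
\[
\ev\colon\Theta\otimes_{A^e}N\longrightarrow\Der(A,N),\qquad \ev(\theta\otimes n)(a)=\theta(a)'\,n\,\theta(a)'',
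\]
where $\theta(a)=\theta(a)'\otimes\theta(a)''$. Since $A$ is finitely generated, $\Der(A,-)$ commutes with direct sums.

\begin{definition}
A module is \emph{locally projective} if each of its finite subsets lies in a projective submodule. The algebra $A$ is \emph{tangentially smooth} if the bimodule $\Theta$ is locally projective.
\end{definition}

\begin{lemma}\label{locproj}
\begin{enumerate}
\item Locally projective modules are flat, and their direct sums are locally projective.
\item If $N$ is a locally projective bimodule, then $\ev$ is bijective.
\item If $X$ and $Y$ are locally projective bimodules, then so is $X\otimes_AY$.
\item Let each of $X,Y$ be either $A$ or a locally projective bimodule. Then the derivations into $X\otimes Y$ with the inner structure form a bimodule naturally isomorphic to $X\otimes_A\Theta\otimes_AY$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Any linear relation takes place in a projective submodule, so the equational criterion of flatness applies. The claim on direct sums is clear.

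2) The claim holds for $N=A^e$, hence for projective $N$. In general, a derivation takes values in a projective submodule, namely in any one containing its values on the generators. Likewise every element of $\Theta\otimes_{A^e}N$ comes from a projective submodule. This gives surjectivity and injectivity.

3) Projective bimodules are projective on each side, so $X$ and $Y$ are locally projective, hence flat, on each side. For projective sub-bimodules $X_0\subset X$ and $Y_0\subset Y$, the projective bimodule $X_0\otimes_AY_0$ therefore embeds in $X\otimes_AY$. Every finite subset lies in such a submodule.

4) The right module $X$ and the left module $Y$ are locally projective. So $X\otimes Y$ is locally projective for the inner structure. Apply 2) and note that $\Theta\otimes_{A^e}(X\otimes Y)=X\otimes_A\Theta\otimes_AY$.
\end{proof}

\subsection{Wheelspaces}
Consider the $\kk$-linear rigid symmetric monoidal category freely generated by one object $V$. Let $\cB$ be its full subcategory on the objects $(V\otimes V^*)^{\otimes n}$, which we denote by $n$. We picture $n$ as $n$ \emph{slots}, each with a row end and a column end. Morphisms are linear combinations of diagrams of oriented strands. Closed circles are allowed, so the dimension of $V$ is an indeterminate. Every diagram is a composite of the following ones: independent permutations of the row ends and of the column ends, the contraction $\pi\colon n+1\to n$ of the first slot, and the insertion $\widehat1\colon n\to n+1$ of a new first slot whose two ends are joined.

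By a \emph{wheelspace} we mean a linear functor $M\colon n\mapsto M^{(n)}$ from $\cB$ to vector spaces. This is a unital variant of the notion from \cite{GS}. Elements of $M^{(p)}$ have \emph{weight} $p$. We put $M\langle p\rangle^{(n)}=M^{(p+n)}$, where $\cB$ acts on the last $n$ slots.

Wheelspaces form an abelian category $\cW$, which is closed symmetric monoidal under the Day convolution $\boxtimes$. A morphism $M_1\boxtimes\cdots\boxtimes M_r\to N$ is a family of maps
\begin{equation}\label{day}
M_1^{(n_1)}\otimes\cdots\otimes M_r^{(n_r)}\longrightarrow N^{(n_1+\cdots+n_r)}
\end{equation}
natural in each $n_i\in\cB$. The internal Hom is $\iHom(M,N)^{(p)}=\Hom_{\cW}(M,N\langle p\rangle)$. The functors $h_p=\cB(p,-)$ are projective generators, $h_p\boxtimes h_q=h_{p+q}$, and $\one=h_0$ is the unit. As $p$ is self-dual in $\cB$, we have $h_p\boxtimes M=M\langle p\rangle$. In particular, projective wheelspaces are flat. The functor $M\mapsto M^{(0)}$ is exact and lax symmetric monoidal.

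For a commutative algebra $R$ in $\cW$, the $R$-modules $R\langle p\rangle$ are flat projective generators, and $R\langle p\rangle\otimes_RM=M\langle p\rangle$. So the derived tensor product $\Lot_R$ is defined and can be computed with flat resolutions. We write identities between morphisms in $\cW$ on elements, and we omit the permutations of slots caused by reordering the factors.

\begin{lemma}\label{resolution}
There is a linear lax symmetric monoidal functor $\mathsf P$ from $\cW$ to non-positively graded complexes of projective wheelspaces, with a monoidal natural quasi-isomorphism $\mathsf P(M)\to M$.
\end{lemma}
\begin{proof}
Let $U$ be the restriction to the subcategory of $\cB$ spanned by permutations. It is exact and faithful, and its target is the semisimple category of diagonal $\mathbb S$-bimodules. Its left adjoint $F$ is a left Kan extension along a symmetric monoidal functor. So $F$ is symmetric monoidal, and $FU$ is a lax symmetric monoidal comonad with projective values. Let $\mathsf P(M)$ be the chain complex of the simplicial object $(FU)^{\bullet+1}M$, with the monoidal structure given by the shuffle map. The augmentation becomes a homotopy equivalence after applying $U$.
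\end{proof}

\section{Double coordinate ring \texorpdfstring{$\OO(A)$}{O(A)} and its reduction}\label{sec_ring}

Recall from \cite[Section 4]{Saf} that
\[
\OO(A)^{(n)}=A^{\otimes n}\otimes\Sym(A_\natural)\otimes\kk[S(n)].
\]
The element $\alpha=(a_1\otimes\cdots\otimes a_n)\otimes \overline{f_1}\cdots\overline{f_m}\otimes u$ is pictured as $m$ circles labeled by the $f_l$ and $n$ strands. The $r$-th strand runs from the row end $u^{-1}(r)$ to the column end $r$ and has label $a_r$. Diagrams act by gluing and multiplying labels, and the product is juxtaposition. This makes $\OO(A)$ a commutative algebra in $\cW$. The element $\alpha$ gives the functions
\[
\alpha_{\mathbf{ij}}=(a_1)_{i_{u^{-1}(1)}j_1}\cdots(a_n)_{i_{u^{-1}(n)}j_n}\operatorname{tr}(f_1)\cdots\operatorname{tr}(f_m)\in\orep.
\]
Let $\RR_N(A)$ be the ideal of elements for which all these functions vanish, and let $\RR(A)=\bigcap_N\RR_N(A)$. One sets $\OO_N(A)=\OO(A)/\RR_N(A)$ and $\ored(A)=\OO(A)/\RR(A)$.

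\subsection{Derivations}
For a commutative algebra $C$ in $\cW$, the space $C^{(1)}$ is an associative algebra under the \emph{matrix product}: multiply two elements and join the column end of the first to the row end of the second. A homomorphism $g\colon A\to C^{(1)}$ extends uniquely to $\OO(A)\to C$. Indeed, the element $\alpha$ above must go to the contraction of $g(a_1)\cdots g(a_n)g(f_1)\cdots g(f_m)$ prescribed by its picture. This rule respects gluing because $g$ is multiplicative and unital.

In the same way, every slot gives an $A$-bimodule structure on $M^{(n)}$ for an $\OO(A)$-module $M$, and these structures commute. Applying the universal property to the square-zero extensions $\OO(A)\oplus M\langle p\rangle$, we get
\begin{equation}\label{der}
\iDer(\OO(A),M)=\Der(A,M\langle1\rangle).
\end{equation}
Here $\iDer\subset\iHom$ is the wheelspace of derivations. The right-hand side is taken weight by weight, and $A$ acts through the additional slot, which we number $0$.

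\subsection{The reduced ring}
Let $\Arf$ be the quotient of $A$ by the common kernel of the universal representations $A\to\Mat_N(\orep)$. It has the same representation schemes as $A$, so $\ored(A)=\ored(\Arf)$. The proof of the next statement uses block diagonal representations, as does the proof of $\RR(A)=0$ for free algebras in \cite{Saf}.

\begin{proposition}\label{reduced}
One has $\ored(A)^{(n)}=\Arf^{\otimes n}\otimes\ored(A)^{(0)}\otimes\kk[S(n)]$.
\end{proposition}
\begin{proof}
We may assume $A=\Arf$. Put $K=\RR(A)^{(0)}$. Clearly $A^{\otimes n}\otimes K\otimes\kk[S(n)]\subset\RR(A)$. Conversely, let $\alpha=\sum_u\alpha_u\otimes u\in\RR(A)^{(n)}$. Fix $u$ and write $\alpha_u=\sum_la_l\otimes f_l$ with $a_l\in A^{\otimes n}$ and $f_l\in\Sym(A_\natural)$.

Take universal representations $\rho_r\colon A\to\Mat_{N_r}(C_r)$ of any sizes, $0\le r\le n$. Put $C=C_1\otimes\cdots\otimes C_n$ and $\rho=\rho_1\otimes\cdots\otimes\rho_n$. Let $\tau$ be the $C$-algebra automorphism of $\Sym(A_\natural)\otimes C$ given by $\tau(f)=f+\sum_{r\geq1}\operatorname{tr}\rho_r(f)$ for $f\in A_\natural$.

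Evaluate $\alpha_{\mathbf{ij}}$ at $\rho_0\oplus\cdots\oplus\rho_n$, with $j_r$ and $i_{u^{-1}(r)}$ in the block of $\rho_r$. Only $\alpha_u$ contributes. Since $N_0$ is arbitrary, the entries of the matrix $\sum_l\rho(a_l)\tau(f_l)$ lie in $K\otimes C$. Evaluating elements of $K$ at the same representation shows that $\tau$ preserves $K\otimes C$. So does $\tau^{-1}=\sum_{k\ge0}(1-\tau)^k$, because $1-\tau$ is locally nilpotent. Hence the entries of $\sum_l\rho(a_l)f_l$ lie in $K\otimes C$. The maps $\rho$ are jointly injective on $A^{\otimes n}$, so $\alpha_u\in A^{\otimes n}\otimes K$.
\end{proof}

\subsection{The dg Lie algebras \texorpdfstring{$\Lp$ and $\Ls$}{of poly-vector fields and operators}}\label{sec_dgla}
Let $R$ be a commutative algebra in $\cW$. For $D\in\iHom(R^{\boxtimes n},R)$, $\alpha\in R$ and $1\le k\le n$ put
\[
[D,\alpha]_k(\beta_1,\ldots,\beta_n)=D(\beta_1,\ldots,\alpha\beta_k,\ldots,\beta_n)-\alpha D(\beta_1,\ldots,\beta_n).
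\]
We use the following sub-wheelspaces of $\iHom(R^{\boxtimes n},R)$, $n\geq0$:
\begin{itemize}[leftmargin=4ex]
\item $F_m\cD^n$ consists of the maps killed by all $(m+1)$-fold commutators, and $\cD^n=\bigcup_mF_m\cD^n$;
\item $\cT_n$ consists of the maps that are derivations in each argument, and $\cT=\cT_1$;
\item $\cV^n\subset\cT_n$ consists of the skew-symmetric maps.
\end{itemize}
As for ordinary algebras, the $\cD^n$ are closed under composition, so they form an operad with multiplication in $\cW$. Hence $\cD=\bigoplus_n\cD^n[-n]$ carries the Hochschild differential, the cup product and the Gerstenhaber bracket. The graded wheelspace $\cV=\bigoplus_n\cV^n[-n]$ carries the zero differential and the Richardson--Nijenhuis bracket. We set
\[
\Ls(R)=\cD^{(0)}[1],\qquad\Lp(R)=\cV^{(0)}[1].
\]

For $R=\OO(A)$, $\ored(A)$ or $\OO_N(A)$, naturality of \eqref{day} with respect to permutations, $\pi$ and $\widehat1$ is the admissibility condition of \cite[Definition 5.5]{Saf}, where $\pi$ is applied to arguments of positive weight. So $\iHom(R^{\boxtimes n},R)^{(p)}$ is the space of $p$-admissible maps, and $\Ls$ and $\Lp$ are the dg Lie algebras of \cite[Section 6]{Saf}.

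We use two facts from \cite[Sections 5 and 6]{Saf}, whose proofs apply over any field of characteristic zero. First, $p$-admissible maps on $\OO(A)$ or $\ored(A)$ descend to every $\OO_N(A)$. Second, admissible maps on $\OO_N(A)$ are the same as $\GL$-equivariant multilinear maps on $\orep$, and this correspondence respects poly-differential operators and poly-vector fields.

\section{Poly-derivations of \texorpdfstring{$\OO(A)$}{O(A)}}\label{sec_polyder}

The product of derivations $v_1,\ldots,v_n$ is the poly-derivation $(\beta_1,\ldots,\beta_n)\mapsto v_1(\beta_1)\cdots v_n(\beta_n)$, which we denote by $v_1\cup\cdots\cup v_n$.

\begin{definition}
A commutative algebra $R$ in $\cW$ \emph{has enough vector fields} if for each $n\geq1$ the product map
\[
\underbrace{\cT\Lot_R\cdots\Lot_R\cT}_{n}\longrightarrow\cT_n
\]
is a quasi-isomorphism.
\end{definition}

For a quotient algebra $R$ of $\OO(A)$, define $R$-modules $\tT_0=R$ and $\tT_{n+1}=\iDer(\OO(A),\tT_n)$. Thus $\tT_n$ consists of the poly-derivations $\OO(A)^{\boxtimes n}\to R$. For an $R$-module $M$, multiplication by $A\to R^{(1)}$ gives a map
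\[
j\colon A\otimes M\longrightarrow M\langle1\rangle
\]
of $R$-modules and of $A$-bimodules. Call $M$ \emph{split} if, in each weight, $j$ is injective and its image has a complementary sub-bimodule which is locally projective.

\begin{lemma}\label{split}
Let $A$ be tangentially smooth, and let $R$ be a quotient of $\OO(A)$ such that $R^{(q)}=A^{\otimes q}\otimes R^{(0)}\otimes\kk[S(q)]$ for all $q$. Then $\tT_n$ is split for every $n\geq0$.
\end{lemma}
\begin{proof}
By \eqref{der}, $\tT_n^{(1+p)}$ is obtained from $R^{(1+p+n)}$ by applying $\Der(A,-)$ at each of the last $n$ slots. Decompose $R^{(1+p+n)}=\bigoplus_uR_u$ according to the permutation $u$ of $\{0,\ldots,p+n\}$. The actions at all slots preserve each $R_u$. The summands with $u(0)=0$ add up to $A\otimes R^{(p+n)}$. They contribute $A\otimes\tT_n^{(p)}$, embedded by $j$.

Now let the cycle of $u$ through $0$ be $(0,r_1,\ldots,r_m)$ with $m\geq1$. Then $R_u=A^{\otimes(m+1)}\otimes W$, where the first factor holds the labels $a_{r_1},\ldots,a_{r_m},a_0$ in this order. Slots outside the cycle act on $W$ only. Applying $\Der(A,-)$ at these slots just replaces $W$ by another vector space.

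The slot $0$ acts on $A^{\otimes(m+1)}$ by the outer structure. The slot $r_i$ acts on the $i$-th factor from the right and on the next factor from the left. In other words,
\[
A^{\otimes(m+1)}=X_1\otimes_A\cdots\otimes_AX_m,\qquad X_i=A\otimes A,
\]
and the slot $r_i$ acts by the inner structure of $X_i$. By parts 3) and 4) of Lemma \ref{locproj}, applying $\Der(A,-)$ at $r_i$ replaces $X_i$ by $\Theta$. This remains true if some of the other factors have already been replaced. So $R_u$ contributes a direct sum of copies of $X_1\otimes_A\cdots\otimes_AX_m$, where each $X_i$ is $A\otimes A$ or $\Theta$. Since $m\geq1$, this bimodule is locally projective.
\end{proof}

\begin{proposition}\label{enough}
The algebra $R$ has enough vector fields in each of the following cases:
\begin{enumerate}
\item $R=\OO(A)$ and $A$ is tangentially smooth;
\item $R=\ored(A)$ and $\Arf$ is tangentially smooth;
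\item $R=\ored(A)$ or $R=\OO_N(A)$, and $A$ is smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
In case 2) we replace $A$ by $\Arf$. By Proposition \ref{reduced}, Lemma \ref{split} then applies in cases 1) and 2), which we treat first. Put $\Theta_\natural=\Theta\otimes_{A^e}A$. For an $R$-module $M$ consider the complex
\begin{equation}\label{seq}
0\to\Theta_\natural\otimes M\xrightarrow{(1\otimes j,\,-\ev\otimes1)}\big(\Theta\otimes_{A^e}M\langle1\rangle\big)\oplus\big(\Der(A,A)\otimes M\big)\xrightarrow{\ev+j_*}\Der(A,M\langle1\rangle)\to0.
\end{equation}
It is exact when $M$ is split. Indeed, write $M^{(1+p)}=(A\otimes M^{(p)})\oplus N$ with $N$ locally projective. In weight $p$, \eqref{seq} is the direct sum of the isomorphism $\Theta\otimes_{A^e}N\to\Der(A,N)$ from Lemma \ref{locproj} and an exact sequence of the form $0\to X\xrightarrow{(1,-e)}X\oplus Y\xrightarrow{e+1}Y\to0$.

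Take $M=R$. By \eqref{der} we obtain a resolution of $\tT_1$ of length one. Its terms are flat over $R$. For the term $\Theta\otimes_{A^e}R\langle1\rangle$ this holds because its tensor product with $M$ is $\Theta\otimes_{A^e}M\langle1\rangle$ and $\Theta$ is flat over $A^e$; the other terms are free. Tensoring this resolution with $M$ gives exactly the first two terms of \eqref{seq}. Hence
\begin{equation}\label{step}
\tT_1\Lot_RM\longrightarrow\iDer(\OO(A),M),\qquad v\otimes m\mapsto\big(\beta\mapsto v(\beta)m\big),
\end{equation}
is a quasi-isomorphism for every split $M$, in particular for $M=\tT_n$.

In case 3), $\Omega^1A$ is finitely generated and projective. So $\Theta$ is projective and $\ev$ is bijective for all bimodules. Then $\tT_1=\Theta\otimes_{A^e}R\langle1\rangle$ is flat, and \eqref{step} is a quasi-isomorphism for every $M$.

In all three cases, induction shows that the $n$-th derived tensor power of $\tT_1$ is $\tT_n$. It remains to check that $\tT_n=\cT_n$. The presentations of $\tT_1$ above show that each of its elements lifts to a derivation of $\OO(A)$ of some weight $p$. Such a derivation is a $p$-admissible map, so it descends to $R$. Thus $\tT_1=\cT$. Since $\tT_n$ is generated by products of elements of $\tT_1$, its elements descend to $R$ as well.
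\end{proof}

\begin{remark}\label{notflat}
The module $\cT$ itself need not be flat. Let $A=\kk[x,y]$ and $R=\OO(A)$. Then $\Theta=A^e$ by the proof of Proposition \ref{examples} below, and the map $\Theta_\natural=A\to\Der(A,A)$ is zero. For $M=\OO_1(A)$ the resolution above gives $\Tor_1^R(\cT,M)^{(0)}=\ker(A\otimes A\to A)\neq0$.
\end{remark}

\section{Poly-differential operators}\label{sec_hkr}

Let $R$ be a commutative algebra in $\cW$. Poly-derivations are Hochschild cocycles, so we have the Hochschild--Kostant--Rosenberg map
\[
\hkr\colon\cV\longrightarrow\cD,\qquad\hkr(\Phi)=\Phi/n!\quad\text{for }\Phi\in\cV^n.
\]
The alternation $\Alt(D)=\sum_{w\in S(n)}\sgn(w)\,D\circ w$ kills coboundaries and takes the Gerstenhaber bracket to the Richardson--Nijenhuis bracket. Also $\Alt\circ\hkr=\mathrm{id}$. These are the usual formal identities, and they hold in $\cW$. So if $\hkr$ is a quasi-isomorphism, it identifies $\cV[1]$ with $H^\bullet(\cD)[1]$ as graded Lie algebras.

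\begin{proposition}\label{HKR}
If $R$ has enough vector fields, then $\hkr$ is a quasi-isomorphism. In particular, the inclusion $\cT_n\subset\cD^n$ induces an isomorphism $(\cT_n\otimes\sgn)_{S(n)}\simeq H^n(\cD)$.
\end{proposition}
\begin{proof}
The operations $[-,\alpha]_k$ commute with each other and satisfy
\[
[D,\alpha\beta]_k=\alpha[D,\beta]_k+\beta[D,\alpha]_k+[[D,\alpha]_k,\beta]_k.
\]
So for $D\in F_m\cD^n$ the expression $[\ldots[D,\alpha_1]_{k_1},\ldots,\alpha_m]_{k_m}(1,\ldots,1)$ is a derivation in each $\alpha_i$. All these expressions vanish if and only if $D\in F_{m-1}\cD^n$. Let $e_1,\ldots,e_n$ be the basis of $\kk^n$. Taking these expressions as the coefficients of $e_{k_1}\otimes\cdots\otimes e_{k_m}$, we obtain an injective symbol map
\begin{equation}\label{symbol}
\gr_m\cD^n\longrightarrow\big(\cT_m\otimes(\kk^n)^{\otimes m}\big)^{S(m)}.
\end{equation}
Given $v_1,\ldots,v_m\in\cT$, consider the operator which applies $v_i$ to the $k_i$-th argument, for $i=1,\ldots,m$ in turn, and then multiplies all arguments. Its symbol is the sum of the $S(m)$-translates of $(v_1\cup\cdots\cup v_m)\otimes e_{k_1}\otimes\cdots\otimes e_{k_m}$. Since $\cT^{\boxtimes m}\to\cT_m$ is surjective, \eqref{symbol} is bijective.

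Apply the Leibniz rule to these operators. It shows that the $i$-th Hochschild coface, $0\le i\le n+1$, acts on symbols through the map $\kk^n\to\kk^{n+1}$ which sends $e_k$ to $e_k$, $e_k+e_{k+1}$ or $e_{k+1}$ for $k<i$, $k=i$ or $k>i$ respectively. These are the cofaces of the reduced cochains on the simplicial circle, whose cohomology is $\kk$ in degree one. By the Eilenberg--Zilber theorem, the cohomology of $(\kk^\bullet)^{\otimes m}$ is the sign representation of $S(m)$ in degree $m$, spanned by the class of $e_1\otimes\cdots\otimes e_m$. Hence $\cV^m[-m]\to\gr_m\cD$ is a quasi-isomorphism. The filtration $F$ is exhaustive and bounded below, so the claim follows.
\end{proof}

\section{Tangentially smooth algebras}\label{sec_examples}

\begin{proposition}\label{examples}
A finitely generated algebra $A$ is tangentially smooth in each of the following cases:
\begin{enumerate}
\item $A$ is smooth;
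\item the Hochschild cohomology $H^i(A,A\otimes A)$ vanishes for $i=0,1$;
\item $A$ is torsion-free over a central polynomial subalgebra $\kk[x,y]$;
\item $A=A_1*A_2$ is a free product of tangentially smooth algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
In case 1), $\Theta$ is the dual of a finitely generated projective bimodule. In case 2), the map $A^e\to\Theta$ given by inner derivations is bijective.

We reduce 3) to 2). Let $C=\kk[x,y]$, with fraction field $K$. The Koszul complex gives $H^i(C,A\otimes A)=\Tor^C_{2-i}(A,A)$. The module $A$ embeds in the flat module $K\otimes_CA$; let $Q$ be the quotient. For $k\geq1$ we get $\Tor_k^C(A,A)=\Tor_{k+2}^C(Q,Q)=0$. So $H^i(C,A\otimes A)=0$ for $i=0,1$, and in particular $H^0(A,A\otimes A)=0$. After subtracting an inner derivation, any $\theta\in\Theta$ vanishes on $C$. Then $c\,\theta(a)=\theta(ca)=\theta(ac)=\theta(a)c$ for all $c\in C$, so $\theta(a)\in H^0(C,A\otimes A)=0$.

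In case 4), $A$ is free over each $A_i$ on both sides, so $A^e$ is free over $A_i^e$. Therefore
\[
\Theta=\Der(A_1,A^e)\oplus\Der(A_2,A^e)=\bigoplus_{i=1,2}\DDer(A_i)\otimes_{A_i^e}A^e.
\]
The functor $-\otimes_{A_i^e}A^e$ is exact and preserves projectives, so it preserves locally projective modules.
\end{proof}

Case 2) includes twisted Calabi--Yau algebras of dimension $d\geq2$, since for them $H^i(A,A\otimes A)=0$ for $i\neq d$ by definition. Examples are the Weyl algebras and $U(\mathfrak g)$ with $2\le\dim\mathfrak g<\infty$; for $\dim\mathfrak g\le1$ the algebra $U(\mathfrak g)$ is smooth. Case 3) includes commutative domains of dimension $\geq2$ and the algebras $B[x,y]$. In cases 2) and 3) double Poisson brackets may be scarce, see \cite{Pow}, but there are other di-twisted Poisson brackets. For example, any two commuting derivations of $A$ give one.

\begin{proposition}\label{groups}
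The group algebra of any finitely generated group $G$ is tangentially smooth.
\end{proposition}
\begin{proof}
Let $A=\kk G$, and let $Z=Z^1(G,\kk G)$ be the right $\kk G$-module of one-cocycles. The algebra $A^e$ is a free left module over $\kk G$, embedded by $g\mapsto g\otimes g^{-1}$. Sending $\theta$ to the cocycle $g\mapsto\theta(g)g^{-1}$ gives $\Theta=Z^1(G,A^e)=Z\otimes_{\kk G}A^e$. So it suffices to prove that $Z$ is locally projective.

Let $c_1,\ldots,c_m\in Z$. They define an affine action $z\mapsto gz+(c_1(g),\ldots,c_m(g))$ of $G$ on $(\kk G)^m$. By the almost stability theorem, in the form \cite[Theorem 5.4]{DD2}, this $G$-set is the vertex set of an oriented $G$-tree with finite edge stabilizers. Fix a vertex $v_0$. Let $X$ be the union of the translates of the geodesics from $v_0$ to $sv_0$, where $s$ runs over a finite generating set of $G$. It is a $G$-subtree whose edge set $E$ has finitely many orbits.

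Let $Y$ be the right $\kk G$-module of pairs $(c,\phi)$, where $c\in Z$ and $\phi$ is a function from the vertices of $X$ to $\kk G$ with $\phi(gv)=g\phi(v)+c(g)$. The coboundary $d\phi\colon E\to\kk G$ is equivariant. Conversely, since $X$ is a tree, an equivariant map $E\to\kk G$ integrates to a unique $\phi$ with prescribed value $\phi(v_0)$. Then $\phi(gv)-g\phi(v)$ does not depend on $v$ and is a cocycle. Thus
\[
Y\simeq\kk G\oplus\bigoplus_{e\in G\backslash E}(\kk G)^{G_e}.
\]
This module is projective, because each $G_e$ is finite and $\kk$ has characteristic zero.

Let $Z_X$ be the image of $Y\to Z$. It contains each $c_i$: take for $\phi$ the $i$-th coordinate of a vertex. We construct a section of $Y\to Z_X$. Let $c\in Z_X$, and let $v$ run over representatives of the orbits of vertices. We must choose a fixed point $\phi(v)$ of $G_v$ for the action $z\mapsto gz+c(g)$. If $G_v$ is finite, take $|G_v|^{-1}\sum_{g\in G_v}c(g)$. If $G_v$ is infinite, a fixed point exists because $c\in Z_X$, and it is unique because $(\kk G)^{G_v}=0$. Both choices are $\kk G$-linear in $c$. So $Z_X$ is a direct summand of $Y$, hence projective.
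\end{proof}

\begin{remark}\label{rf}
The algebra $\Arf$ is also tangentially smooth in the following cases. For commutative $A$ as in Proposition \ref{examples} we have $\Arf=A$, since $A=\mathcal O(\operatorname{Rep}_1(A))$. For $A=U(\mathfrak g)$ we have $\Arf=A$ by Harish-Chandra's theorem that finite dimensional representations separate $U(\mathfrak g)$. For $A=\kk G$ we have $\Arf=\kk G'$, where $G'$ is the largest residually finite quotient of $G$. Indeed, finitely generated groups of matrices over a commutative ring are residually finite, and finite quotients of $G'$ separate $\kk G'$.
\end{remark}

\section{Double formality theorem for tangentially smooth algebras}\label{sec_formality}

\subsection{The homotopy Gerstenhaber structure}
Let $R$ be a commutative algebra in $\cW$. The complex $\cD$ comes from an operad with multiplication. So it is an algebra over the dg operad $\mathsf{Br}$ generated by the cup product and the braces \cite{GV}. There is a morphism of dg operads $\mathsf{Ger}_\infty\to\mathsf{Br}$ which induces the usual Gerstenhaber structure on cohomology, see \cite{Tam}, \cite{Hin} and \cite[Section 2]{DTT}. We fix one.

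For a graded wheelspace $C$, let $\fh(C)$ be the cofree conilpotent Lie coalgebra on $C[1]$. We regard its elements as words with letters in $C$. A $\mathsf{Ger}_\infty$-structure on $C$ consists of operations $m_{p_1,\ldots,p_r}$ of degree $3-r-\sum p_i$, whose arguments are words of lengths $p_1,\ldots,p_r$. Since $\mathsf{Br}(n)$ lives in degrees $\geq1-n$, the operations with $r\geq3$ vanish on $\cD$.

A $\mathsf{Ger}_\infty$-structure with this property is the same as a dg Lie bialgebra structure on $\fh(C)$ extending the cobracket \cite{Hin}. The operations $m_p$ and $m_{p,q}$ are the projections of the differential and of the bracket to $C[1]$. On $\cD$, up to suspension signs, $m_1$ is the Hochschild differential, $m_2$ is the symmetrized cup product, and $m_{1,1}$ is the Gerstenhaber bracket. A dg Gerstenhaber algebra is the special case in which only these three operations occur.

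\begin{lemma}[cf.\ {\cite[Theorem 3]{DTT}}]\label{vanishing}
Consider words with letters in $R\subset\cD$ and $\cT\subset\cD$, with at most one letter from $\cT$ in each word. On such words all operations vanish, except for $m_2$ and $m_{1,1}$. These two give the products $\alpha\beta$, $\alpha v$ and the brackets $v(\alpha)$, $[v,w]$, where $\alpha,\beta\in R$ and $v,w\in\cT$.
\end{lemma}
\begin{proof}
The claims on $m_1$, $m_2$ and $m_{1,1}$ are clear. The complex $\cD$ vanishes in negative degrees. So the only other operations that can be nonzero are $m_3$ on letters $\alpha,\beta,v$ and $m_{1,2}$, $m_{2,1}$ on letters $\alpha,v,w$. They are expressed through cup products and braces and take values in $R$. Hence the first is a linear combination of $\alpha\,v(\beta)$ and $\beta\,v(\alpha)$, and the others are linear combinations of $v(w(\alpha))$ and $w(v(\alpha))$. The coefficients depend only on the morphism $\mathsf{Ger}_\infty\to\mathsf{Br}$, and not on $R$ or the ambient category. By \cite[Theorem 3]{DTT}, these operations vanish for ordinary polynomial algebras. So the coefficients are zero.
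\end{proof}

For a conilpotent dg Lie bialgebra $\fh$, put $\Omega\fh=\Sym^{\geq1}(\fh[-1])$. With the cobar differential and the Schouten extension of the bracket, it is a non-unital dg Gerstenhaber algebra.

\begin{lemma}\label{cobar}
Let $C$ be a $\mathsf{Ger}_\infty$-algebra as above. The inclusion $\iota\colon C\to\Omega\fh(C)$ of one-letter words is a quasi-isomorphism. It preserves brackets and is multiplicative on cohomology. If $C$ is a dg Gerstenhaber algebra, then the counit $\Omega\fh(C)\to C$ is a quasi-isomorphism of dg Gerstenhaber algebras.
\end{lemma}
\begin{proof}
Filter $\Omega\fh(C)$ by the number of letters. The $n$-th graded piece is $K(n)\otimes_{S(n)}C^{\boxtimes n}$, where $K(n)$ is the Koszul complex of the commutative operad. For $n\geq2$ the complex $K(n)$ is acyclic \cite{GK}, hence $S(n)$-equivariantly contractible. So $\iota$ is a quasi-isomorphism; no flatness of $C$ is needed. The bracket of one-letter words is $m_{1,1}$. The differential of a two-letter word with closed letters is, up to sign, the difference between their product and their $m_2$. Finally, for a dg Gerstenhaber algebra the projection $\fh(C)\to C[1]$ preserves brackets. So the counit does too, and it is a left inverse of $\iota$.
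\end{proof}

\subsection{A chain of quasi-isomorphisms}

\begin{proposition}\label{chain}
Suppose that $R$ has enough vector fields, and let $H=H^\bullet(\cD)$. There is a chain of quasi-isomorphisms of complexes of wheelspaces
\begin{equation}\label{zigzag}
H\xleftarrow{\ \varphi\ }\mathcal G\xrightarrow{\ \psi\ }\Omega\fh(\cD)\xleftarrow{\ \iota\ }\cD,
\end{equation}
in which $\varphi$ and $\psi$ are morphisms of dg Gerstenhaber algebras. It induces the identity on $H$, and it is functorial in the operad with multiplication $\cD$.
\end{proposition}
\begin{proof}
\emph{The construction.} We have $H^0=R$ and $H^1=\cT$. By Lemma \ref{resolution}, $H'=\bigoplus_n\mathsf P(H^n)[-n]$ is a dg Gerstenhaber algebra with a quasi-isomorphism $H'\to H$. We call $n$ the \emph{rank} and extend this grading additively to words and their products. On $\fh(H')$ the differential and the cobracket preserve the rank, and the bracket lowers it by one. So the part $\fx=\fx_0\oplus\fx_1$ of rank $\le1$ is a dg Lie sub-bialgebra. Put $\mathcal G=\Omega\fx$, and let $\varphi$ be the composite
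\[
\Omega\fx\longrightarrow\Omega\fh(H')\longrightarrow H'\longrightarrow H.
\]

The chain map $\mathsf P(R)\oplus\mathsf P(\cT)[-1]\to R\oplus\cT[-1]\subset\cD$ induces a morphism of Lie coalgebras $\fx\to\fh(\cD)$. By Lemma \ref{vanishing}, it commutes with the differentials and the brackets after projection to $\cD[1]$. The cobracket of $\fh(\cD)$ is split injective on words of length $\geq2$. So induction on the length, using the coderivation and cocycle identities, shows that this morphism commutes with the differentials and brackets themselves. Applying $\Omega$ gives $\psi$. All these constructions are functorial.

\emph{The map $\varphi$ is a quasi-isomorphism.} Let $\mathcal G_n$ be the part of rank $n$. In ranks $0$ and $1$ the complex $\mathcal G$ coincides with $\Omega\fh(H')$. So $\mathcal G_0\to R$ and $\mathcal G_1\to\cT[-1]$ are quasi-isomorphisms by Lemma \ref{cobar}. Adjoin units to obtain a quasi-isomorphism of algebras
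\[
Q=\one\oplus\mathcal G_0\longrightarrow R_+=\one\oplus R.
\]
The algebra $Q$ lives in degrees $\le0$. As a graded module $\mathcal G_1=Q\boxtimes Y$, where $Y=\fx_1[-1]$ has projective components and lives in degrees $\le1$. For $n\geq1$ we have $\mathcal G_n=\Sym^n_Q(\mathcal G_1)$.

Put $E=R_+\otimes_Q\mathcal G_1$. The natural map $\mathcal G_1^{\otimes_Qn}\to E^{\otimes_{R_+}n}$ is a quasi-isomorphism. To see this, filter its source by the subcomplexes $Q\boxtimes(Y^{\boxtimes n})^{\geq n-i}$, $i\geq0$, and its target likewise. The graded pieces of the map have the form $Q\boxtimes Y'\to R_+\boxtimes Y'$ with $Y'$ a projective wheelspace, so they are quasi-isomorphisms.

The case $n=1$ shows that $E$ is a projective resolution of $\cT[-1]$ over $R_+$. Since $R$ is unital, $R_+\simeq\one\times R$, and $E=E'\times E''$ accordingly. The complex $E'$ is acyclic, bounded above and projective, hence contractible. The complex $E''$ is a projective resolution of $\cT[-1]$ over $R$. As $R$ has enough vector fields, the cohomology of $\mathcal G_1^{\otimes_Qn}$ is therefore $\cT_n\otimes\sgn$, placed in degree $n$. Taking coinvariants, we find that the cohomology of $\mathcal G_n$ is $(\cT_n\otimes\sgn)_{S(n)}$. The map $\varphi$ is multiplicative, so it sends this cohomology to $H^n$ by the cup product. This is an isomorphism by Proposition \ref{HKR}.

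\emph{The map $\psi$ is a quasi-isomorphism.} On cohomology, $\iota^{-1}\psi\varphi^{-1}$ is an endomorphism of the algebra $H$. It is the identity on $H^0$ and $H^1$, whose elements lift to one-letter cocycles in $\mathcal G$. These two components generate $H$, by Proposition \ref{HKR} and the surjectivity of $\cT^{\boxtimes n}\to\cT_n$. So the endomorphism is the identity.
\end{proof}

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity}-quasi-isomorphism}

\begin{theorem}[Double formality]\label{main}
Let $A$ be a finitely generated algebra over a field of characteristic zero. Suppose that either
\begin{itemize}[leftmargin=4ex]
\item $\OO=\OO(A)$ and $A$ is tangentially smooth, or
\item $\OO=\ored(A)$, and $A$ is smooth or $\Arf$ is tangentially smooth.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item There is an $L_\infty$-quasi-isomorphism $\mathbb U\colon\Lp(\OO)\rightsquigarrow\Ls(\OO)$ with $\mathbb U_1=\hkr$.
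\item The homotopy Gerstenhaber algebra $\Ls(\OO)[-1]$ is formal.
\item If $A$ is smooth, there are $L_\infty$-quasi-isomorphisms $\mathcal U^N$, $N\geq1$, such that the squares
\[
\begin{tikzcd}
\Lp(\OO)\arrow[r,"\mathbb U"]\arrow[d]&\Ls(\OO)\arrow[d]\\
L_{\mathrm{Pois}}\big(\orep\big)^{\GL}\arrow[r,"\mathcal U^N"]&L_{\mathrm{star}}\big(\orep\big)^{\GL}
\end{tikzcd}
\]
commute in the homotopy category of dg Lie algebras. The bottom row consists of invariant poly-vector fields and poly-differential operators on $\rep$, and the vertical arrows come from the representation functor.
\end{enumerate}
\end{theorem}
\begin{proof}
1) By Proposition \ref{enough}, $\OO$ has enough vector fields. Take the weight zero part of \eqref{zigzag} and identify $H$ with $\cV$ by Proposition \ref{HKR}. We obtain a chain of quasi-isomorphisms of ordinary dg Lie algebras between $\Lp(\OO)$ and $\Ls(\OO)$, which induces $\hkr$ on cohomology. Homotopy transfer gives a minimal $L_\infty$-algebra $L$ on the space $\Lp(\OO)$ and an $L_\infty$-quasi-isomorphism $L\rightsquigarrow\Ls(\OO)$ with first component $\hkr$. Up to homotopy, our chain factors through an $L_\infty$-morphism $\Lp(\OO)\rightsquigarrow L$. Its first component is the identity, since both differentials vanish. Let $\mathbb U$ be the composite.

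2) Let $C=\cD^{(0)}$. The dg Gerstenhaber algebra $\Omega\fh(C)$, formed in vector spaces, is a strict model of the $\mathsf{Ger}_\infty$-algebra $C$. The natural morphism $\Omega\fh(C)\to(\Omega\fh(\cD))^{(0)}$ commutes with the maps $\iota$, so it is a quasi-isomorphism. Now $\psi$ and $\varphi$ connect $\Omega\fh(C)$ with its cohomology.

3) The algebra $\OO_N(A)$ has enough vector fields by Proposition \ref{enough}. Descent of operators from $\OO$ to $\OO_N(A)$ is a morphism of operads with multiplication, so it gives a morphism between the two chains \eqref{zigzag}. In weight zero, the chain for $\OO_N(A)$ connects the two terms of the bottom row, see Section \ref{sec_dgla}.
\end{proof}

Section \ref{sec_examples} lists algebras to which the theorem applies; for $\ored(A)$ see Remark \ref{rf}.

\begin{corollary}
For $\OO$ as in Theorem \ref{main}, gauge equivalence classes of di-twisted star-products on $\OO$ are in bijection with gauge equivalence classes of formal di-twisted Poisson brackets $\hbar\Phi_1+\hbar^2\Phi_2+\cdots$. In particular, every double Poisson bracket on a tangentially smooth algebra $A$ is quantized by a di-twisted star-product on $\OO(A)$. This product descends to $\ored(A)$ and induces $\GL$-invariant star-products on all the schemes $\rep$.
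\end{corollary}
\begin{proof}
The two sets are the sets of gauge classes of Maurer--Cartan elements of $\hbar\Ls(\OO)[[\hbar]]$ and $\hbar\Lp(\OO)[[\hbar]]$. An $L_\infty$-quasi-isomorphism identifies them \cite[Section 4]{Kon}. A double Poisson bracket extends to a di-twisted Poisson bracket $\Phi$ on $\OO(A)$ by \cite[Proposition 6.8]{FH}. The star-product corresponding to $\hbar\Phi$ is $\alpha\beta+\frac{\hbar}{2}\Phi(\alpha,\beta)+O(\hbar^2)$. It descends by Section \ref{sec_dgla}.
\end{proof}

\subsection{A counterexample}
Some hypothesis on $A$ is needed in Theorem \ref{main}.

\begin{proposition}\label{counter}
Let $A=\kk[x,y]/(x,y)^2$, and let $\OO$ be $\OO(A)$ or $\ored(A)$. Then the map $\hkr\colon\Lp(\OO)\to\Ls(\OO)$ is not a quasi-isomorphism.
\end{proposition}
\begin{proof}
Let $\xi(a)$ be the coefficient of $x$ in $a\in A$, and put
\[
\sigma(a,b)=\xi(a)\xi(b)\,(y\otimes y)\otimes1\otimes(12)\in\OO(A)^{(2)}.
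\]
The maximal ideal of $A$ kills $y$, and $\xi$ is a derivation into the residue field. So $\sigma$ is a derivation in each argument. By \eqref{der} it extends to a symmetric bi-derivation of $\OO(A)$ of weight zero, which descends to $\OO$. It is a cocycle with $\Alt(\sigma)=0$. If $\hkr$ were a quasi-isomorphism, $\sigma$ would be a coboundary. So there would be an admissible map $D$ with
\[
D(\alpha\beta)=D(\alpha)\beta+\alpha D(\beta)+\sigma(\alpha,\beta).
\]
Take $\alpha=\beta=x\in\OO^{(1)}$ and apply the contraction that defines the matrix product. It commutes with $D$ and sends $\sigma(x,x)$ to $y\otimes\overline y$. Since $x^2=0$ in $A$, we get
\[
0=D(x)\,x+x\,D(x)+y\otimes\overline y\qquad\text{in }\OO^{(1)}=A\otimes\OO^{(0)},
\]
where the last equality for $\ored(A)$ is Proposition \ref{reduced}. The first two terms lie in $xA\otimes\OO^{(0)}$, and $y\notin xA$. Hence $\overline y=0$ in $\OO^{(0)}$. But $\overline y$ gives the nonzero function $y$ on the scheme $\operatorname{Rep}_1(A)=\operatorname{Spec}A$, a contradiction.
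\end{proof}

\begin{thebibliography}{DTT07}

\bibitem[Cal10]{Cal} D.~Calaque, question on the quantization of double Poisson brackets, MathOverflow, 2010.

\bibitem[DD89]{DD} W.~Dicks, M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[DD07]{DD2} W.~Dicks, M.~J.~Dunwoody, \emph{Retracts of vertex sets of trees and the almost stability theorem}, J. Group Theory 10 (2007). arXiv:math/0510151.

\bibitem[DTT07]{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. 1 (2007). arXiv:math/0605141.

\bibitem[FH25]{FH} D.~Fern\'andez, E.~Herscovich, \emph{Symplectic wheelgebras and noncommutative geometry}. arXiv:2501.17764.

\bibitem[GV95]{GV} M.~Gerstenhaber, A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. 1995, no.~3.

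\bibitem[GK94]{GK} V.~Ginzburg, M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem[GS10]{GS} V.~Ginzburg, T.~Schedler, \emph{Differential operators and BV structures in noncommutative geometry}, Selecta Math. 16 (2010). arXiv:0710.3392.

\bibitem[Hin03]{Hin} V.~Hinich, \emph{Tamarkin's proof of Kontsevich formality theorem}, Forum Math. 15 (2003). arXiv:math/0003052.

\bibitem[Kon03]{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[KR00]{KR} M.~Kontsevich, A.~Rosenberg, \emph{Noncommutative smooth spaces}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000.

\bibitem[Pow16]{Pow} G.~Powell, \emph{On double Poisson structures on commutative algebras}. arXiv:1603.07553.

\bibitem[Saf25]{Saf} N.~Safonkin, \emph{What is a double star-product?} arXiv:2506.00699.

\bibitem[Saf26]{Saf2} N.~Safonkin, \emph{Coupled double Poisson brackets}. arXiv:2605.17696.

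\bibitem[Tam98]{Tam} D.~Tamarkin, \emph{Another proof of M. Kontsevich formality theorem}. arXiv:math/9803025.

\bibitem[VdB08]{VdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008). arXiv:math/0410528.

\end{thebibliography}

\end{document}
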